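\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Sharper counts for large sets of mutually orthogonal Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-MOLS of order $n$ consists of $k$ Latin squares of order $n$, any two of which are orthogonal. For $k=\omega(\log n)$, Boyadzhiyska, Das and Szab\'o showed that the logarithm of the number of ways to add a further square is at most $(\frac12+o(1))\frac{n^2}{k}\log^2 n$. They deduced that the logarithm of the number of $k$-MOLS is $O(n^2\log^2 n\log(k/\log n))$.

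We improve the first bound to $\frac{n^2}{k}\left(\frac12\log^2\frac nk+O(\log n\log\log n)\right)$. For prime powers $n$ and $k$ linear in $n$, this is tight up to a factor $O(\log\log n)$. We improve the second bound to $5n^2\log^2 n$, uniformly in $k$. We also construct $k$-MOLS with $\exp(\Omega(\frac{n^2}{k}\log^2k))$ extensions, for $k$ as large as $n^{\Omega(1/\log\log n)}$.
\end{abstract}

\section{Introduction}

The number of systems of $k$ mutually orthogonal Latin squares is well understood when $k$ is fixed, but much less is known when $k$ grows with the order. This paper gives new upper and lower bounds in the latter setting. We start with an account of the earlier results.

\subsection{Background and related work}

Let us first fix our terminology. All logarithms are natural.

\begin{definition}\rm
Two maps $f,g$ from a set of size $n^2$ to sets of size $n$ are \emph{orthogonal} if $x\mapsto(f(x),g(x))$ is injective. A \emph{Latin square of order $n$} is a map $[n]^2\to[n]$ orthogonal to both coordinate projections. A \emph{$k$-MOLS} is an ordered list of $k$ pairwise orthogonal Latin squares, and an \emph{extension} of it is a Latin square orthogonal to all $k$ of them.
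\end{definition}

We write $L^{(k)}(n)$ for the number of $k$-MOLS of order $n$, and $M^{(k)}(n)$ for the largest number of extensions that one of them has. A $k$-MOLS of order $n\ge2$ can only exist for $k\le n-1$. The case $k=n-1$ corresponds to a projective plane, and occurs for every prime power $n$ (see~\cite{vLW}).

For fixed $k$, Donovan and Grannell~\cite{DG} and Potapov~\cite{Pot} obtained lower bounds on $L^{(k)}(n)$ by switching subdesigns. The upper bound of Luria~\cite{Lur} and the lower bound of Keevash~\cite{Kee} then gave
\[ L^{(k)}(n)=\left((1+o(1))\,n^k e^{1-\binom{k+2}{2}}\right)^{n^2}. \]
For growing $k$, the best upper bounds we are aware of are the following, from~\cite{BDS}.

\begin{theorem}[Boyadzhiyska, Das and Szab\'o, 2020]\label{thm:bds}
For $0\le k\le n-2$,
\begin{equation}\label{eq:bds1}
\log M^{(k)}(n)\le n^2\int_0^1\log(1+(n-1)t^{k+2})\dif t.
\end{equation}
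Consequently, for $k=\omega(\log n)$,
\begin{equation}\label{eq:bds2}
\log L^{(k)}(n)\le\left(\tfrac12+o(1)\right)(\log k-\log\log n)\,n^2\log^2n.
\end{equation}
\end{theorem}

They showed that~\eqref{eq:bds1} is tight for fixed $k$. For $k=\omega(\log n)$, the substitution $t=e^{-v/(k+2)}$ shows that its right-hand side is $(\frac12+o(1))\frac{n^2}{k}\log^2n$. In the single case $k=n-1$ they improved~\eqref{eq:bds2} to $(22+o(1))n^2\log^2n$. For this they used the small defining sets for projective planes found by Boros, Sz\H{o}nyi and Tichler~\cite{BST}, who built on work of Kahn~\cite{Kahn}.

\subsection{Results}

Our first theorem replaces $\log^2 n$ by $\log^2(n/k)$ in the bound on the number of extensions.

\begin{theorem}\label{thm:ext}
There is a constant $C$ such that, for all sufficiently large $n$ and all $1\le k\le n-2$,
\[ \log M^{(k)}(n)\le\frac{n^2}{k+1}\left(\frac12\log^2\frac nk+C\log n\log\log n\right). \]
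\end{theorem}

This lowers the leading term of~\eqref{eq:bds1} whenever $k$ is polynomial in $n$, and gains an unbounded factor when $k=n^{1-o(1)}$. Since the symbols of an extension can be permuted, $M^{(k)}(n)\ge n!$ for prime powers $n\ge k+2$, and so we have the following.

\begin{corollary}\label{cor:ext}
Fix $0<\alpha<1$ and let $n\to\infty$.
\begin{itemize}
\item[(i)] If $k=n^{\alpha+o(1)}$, then $\log M^{(k)}(n)\le\left(\frac12(1-\alpha)^2+o(1)\right)\frac{n^2}{k}\log^2n$.
\item[(ii)] If $\alpha n\le k\le n-2$, then $\log M^{(k)}(n)=O(n\log n\log\log n)$. For prime powers $n$ we also have $\log M^{(k)}(n)\ge(1-o(1))n\log n$.
\end{itemize}
\end{corollary}

In the range of (ii), the bound~\eqref{eq:bds1} has order $n\log^2n$. Our second theorem removes the factor $\log k-\log\log n$ from~\eqref{eq:bds2}.

\begin{theorem}\label{thm:total}
For all sufficiently large $n$ and all $1\le k\le n-1$,
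\[ \log L^{(k)}(n)\le5n^2\log^2n. \]
\end{theorem}

This improves the order of magnitude of~\eqref{eq:bds2} throughout its range, by a factor of order $\log n$ when $k$ is polynomial in $n$. For $k=n-1$ it reduces the constant $22$ to $5$.

The bound~\eqref{eq:bds2} comes from the inequality $L^{(k)}(n)\le\prod_{j<k}M^{(j)}(n)$. One might hope to prove Theorem~\ref{thm:total} in the same way, by saving a factor of $\log n$ in~\eqref{eq:bds1}. Our last result shows that this is impossible.

\begin{theorem}\label{thm:lower}
If $k$ is sufficiently large and $n\ge k^{12\log\log k}$ is a power of two, then
\[ \log M^{(k)}(n)\ge\frac{n^2\log^2k}{60k}. \]
\end{theorem}

Thus, for powers of two $n$ and $k=\lfloor n^{1/(12\log\log n)}\rfloor$, both~\eqref{eq:bds1} and Theorem~\ref{thm:ext} are tight up to a factor $O((\log\log n)^2)$, and $\sum_{j<k}\log M^{(j)}(n)\ge n^2(\log n)^{3-o(1)}$.

\subsection{Organization}

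Section~\ref{sec:tools} restates the problem in terms of nets and collects the entropy inequalities we use. Theorems~\ref{thm:ext} and~\ref{thm:total} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:lower} in Section~\ref{sec:constr}. Section~\ref{sec:concl} discusses the gaps that remain.

\section{Designs and tools}\label{sec:tools}

Our arguments treat all the cells carrying a given symbol as one object, which makes geometric language convenient.

\subsection{Nets}

\begin{definition}\rm
A \emph{$d$-net of order $n$} is a set of $n^2$ \emph{points} with $d$ pairwise orthogonal maps to sets of size $n$. The fibres of these maps are the \emph{lines}, and the $n$ fibres of one map form a \emph{class}. A \emph{transversal} is a set of points meeting every line exactly once.
\end{definition}

Lines and transversals have $n$ points, and lines of different classes share exactly one point. A $k$-MOLS together with the coordinate projections is a $(k+2)$-net. Conversely, any two classes of a net may be declared to be the rows and the columns. An extension is the same thing as an ordered partition of the points into $n$ transversals, and we use the word in this sense for nets.

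Two distinct points are \emph{neighbours} if they lie on a common line. If $T$ is a transversal of a $d$-net, then a point of $T$ has no neighbours in $T$, while every other point has exactly $d$, one on each of its lines.

For a set $B$ of points, let $\phi_B(y)$ be the number of lines through $y$ that meet $B$.

\begin{lemma}\label{lem:cheb}
If exactly $\nu n>0$ lines meet $B$, then at most $4n^2/\nu$ points $y$ satisfy $\phi_B(y)\le\nu/2$.
\end{lemma}

\begin{proof}
The $d$ lines through a uniformly random point $y$ are pairwise independent, and each is uniform in its class. Hence $\phi_B(y)$ has mean $\nu$ and variance at most $\nu$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Entropy}

We assume the basic properties of the entropy $H$, for which see~\cite{CT}. In particular, Gibbs' inequality states that for any probability distributions $q_y$,
\begin{equation}\label{eq:gibbs}
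H(X\mid Y)\le\E\log\frac1{q_Y(X)}.
\end{equation}
Suppose that $(X,Y)$ always lies in a set $\mathcal D$, to which the product of the two marginal distributions gives mass $1-\delta$. Applying Gibbs' inequality to $(X,Y)$, with $q$ equal to this product conditioned on $\mathcal D$, gives
\begin{equation}\label{eq:mutual}
H(X,Y)\le H(X)+H(Y)+\log(1-\delta)\le H(X)+H(Y)-\delta.
\end{equation}

Following Radhakrishnan~\cite{Rad}, and as in~\cite{LL,Lur,BDS}, we apply the chain rule in a random order. Each index $i$ receives an independent uniform \emph{time} $\alpha_i\in[0,1]$, and
\begin{equation}\label{eq:chain}
H(X_1,\dots,X_N)=\sum_{i=1}^N\E_\alpha H(X_i\mid X_j:\alpha_j<\alpha_i).
\end{equation}
The resulting estimates involve the increasing concave function $J(K)=\int_0^\infty\log(1+Ke^{-v})\dif v$. From $\log(1+e^z)\le\max(z,0)+e^{-|z|}$ we obtain
\begin{equation}\label{eq:J}
J(K)\le\tfrac12\log^2K+2\qquad\text{for }K\ge1.
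\end{equation}

\section{Proofs of the upper bounds}\label{sec:proofs}

Throughout this section $n$ is sufficiently large, $\lambda=\log n$, and implicit constants are absolute. We may assume that the objects being counted exist. Random transversals need not be uniformly distributed.

\subsection{Bounding the number of extensions}

In this subsection and the next we fix a $d$-net of order $n$ with $3\le d\le n$. Our first lemma is a weighted form of the argument of~\cite{BDS}, applied to one transversal.

\begin{lemma}\label{lem:entropy}
Let $T$ be a random transversal, and let $U=U(T)$ be a set of at most $Kn$ points. Then
\[ H(T\mid U)\le\frac{nJ(K+1)+J(n^2)\,\E|T\setminus U|}{d-1}. \]
In particular, every random transversal satisfies $H(T)\le n\lambda^2/d$.
\end{lemma}

\begin{proof}
Condition on $U$. Give a point $y$ weight $w(y)=1$ if $y\in U$, and $w(y)=1/n$ otherwise. The total weights $w_i$ of the rows satisfy $w_i\le n$ and $\sum_iw_i\le(K+1)n$.

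Let $x_i$ be the point of $T$ in row $i$, and apply~\eqref{eq:chain} to $x_1,\dots,x_n$. Call a point of row $i$ \emph{available} if it has no neighbour among the earlier points $x_j$. The point $x_i$ is always available. Any other point of row $i$ has $d-1$ neighbours in $T\setminus\{x_i\}$. Given $T$ and $\alpha_i=u$, it is therefore available with probability $(1-u)^{d-1}\le e^{-(d-1)u}$.

Apply~\eqref{eq:gibbs} with the distribution proportional to $w$ on the available points, and then Jensen's inequality over the times $\alpha_j$ with $j\ne i$. The $i$th term of~\eqref{eq:chain} is at most
\[ \E\int_0^1\log\left(1+\frac{w_i}{w(x_i)}e^{-(d-1)u}\right)\dif u\le\frac1{d-1}\,\E J\left(\frac{w_i}{w(x_i)}\right). \]
The argument of $J$ is $w_i$ if $x_i\in U$, and at most $n^2$ otherwise. By concavity $\sum_iJ(w_i)\le nJ(K+1)$, which gives the first claim. For the second, take $U$ to be the set of all points and use~\eqref{eq:J} and $d\ge3$.
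\end{proof}

The improvement comes from the fact that the transversals in an extension are disjoint. We exploit it through the following statement.

\begin{proposition}\label{prop:key}
Let $T$ be a random transversal and $T'$ an independent copy of it. If
\begin{equation}\label{eq:hyp}
\Pr[T\cap T'\ne\emptyset]\le\lambda^3/d,
\end{equation}
then $H(T)\le\frac n{d-1}\left(\frac12\log^2\frac nd+O(\lambda\log\lambda)\right)$.
\end{proposition}

We first show how this implies Theorem~\ref{thm:ext}. The telescoping sum below is the device known as pinning or correlation rounding~\cite{Mon,RT}.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $d=k+2$, and let $(T_1,\dots,T_n)$ be a uniformly random extension of a given $k$-MOLS. Put $h_m=H(T_{m+1}\mid T_1,\dots,T_m)$. Since $h_{n-1}=0$, the logarithm of the number of extensions is $\sum_{m=0}^{n-2}h_m$.

Let $0\le m\le n-2$. By symmetry, $T_{m+1}$ and $T_{m+2}$ have the same conditional distribution $\mu_m$ given $T_1,\dots,T_m$, and $h_m=\E H(\mu_m)$. Let $\delta_m$ be the probability that two independent samples from $\mu_m$ intersect. As $T_{m+1}$ and $T_{m+2}$ are always disjoint, \eqref{eq:mutual} gives
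\[ h_m+h_{m+1}=H(T_{m+1},T_{m+2}\mid T_1,\dots,T_m)\le2h_m-\E\delta_m. \]
Hence $\sum_m\E\delta_m\le h_0\le n\lambda^2/d$, and Markov's inequality yields $\sum_m\Pr[\delta_m>\lambda^3/d]\le n/\lambda$.

We bound $H(\mu_m)$ by Proposition~\ref{prop:key} when $\delta_m\le\lambda^3/d$, and by Lemma~\ref{lem:entropy} otherwise. This gives
\[ \sum_mh_m\le\frac{n^2}{d-1}\left(\frac12\log^2\frac nd+O(\lambda\log\lambda)\right)+\frac n\lambda\cdot\frac{n\lambda^2}d, \]
and the theorem follows.
\end{proof}

\subsection{Transversals that rarely meet}

To prove Proposition~\ref{prop:key}, we find a set $U$ of roughly $n^2/d$ points that has a short description and contains most of $T$. We begin by cutting $T$ into pieces, each of which is large or dense in some member of a fixed small family. Put $\beta=d/\lambda^7$.

\begin{lemma}\label{lem:pieces}
If~\eqref{eq:hyp} holds, then there is a family $\mathcal A$ of at most $2n^6$ nonempty sets of points with the following property. Each value of $T$ has a partition $T=S_0\cup S_1\cup\dots\cup S_p$, where $p$ may depend on $T$, such that
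\begin{itemize}
\item[(a)] $\E|S_0|\le n/\lambda$, and
\item[(b)] for each $j\ge1$ there is a set $A_j\in\mathcal A$ with $S_j\subseteq A_j$ and $|S_j|^2\ge\beta|A_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that if $S=S(T)$ is a subset of $T$ with $\E|S|>n/\lambda$, then some fixed nonempty set $A$ satisfies
\begin{equation}\label{eq:piece}
\Pr\left[|S\cap A|^2\ge\beta|A|\right]\ge\frac1{2n^5}.
\end{equation}
Given the claim, start with $S=T$. While $\E|S|>n/\lambda$, add such a set $A$ to $\mathcal A$, and for those $T$ for which the event in~\eqref{eq:piece} holds, remove $S\cap A$ from $S$ and make it a new piece. Each step lowers $\E|S|$ by at least $1/(2n^5)$, so there are at most $2n^6$ steps. We let $S_0$ be what remains.

To prove the claim, write $p_x=\Pr[x\in S]$, and for $p_x>0$ define the vector $v_x$ by $v_x(y)=\Pr[y\in S\mid x\in S]$. Its Euclidean norm satisfies $1\le\|v_x\|^2\le n$. Let $Z=|S(T)\cap S(T')|$. By the Cauchy--Schwarz inequality, $\E Z=\sum_xp_x^2\ge\lambda^{-2}$, and
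\[ \sum_xp_x^2\|v_x\|^2=\E Z^2\ge\frac{(\E Z)^2}{\Pr[Z>0]}\ge\frac d{\lambda^5}\sum_xp_x^2\ge\frac d{\lambda^7}. \]
The points with $p_x<n^{-2}$ contribute at most $1/n$ to the left-hand side, which is less than half of it. So there is a point $x$ with $p_x\ge n^{-2}$ for which $v=v_x$ has $\|v\|^2\ge d/(2\lambda^5)$.

The variable $Y=\sum_{y\in S}v(y)$ is at most $n$, and $\E[Y\mid x\in S]=\|v\|^2\ge1$. Therefore
\[ \Pr\left[Y\ge\tfrac12\|v\|^2\right]\ge\frac{p_x}{2n}\ge\frac1{2n^3}. \]
List the points as $y_1,\dots,y_{n^2}$ in decreasing order of $v$, and let $P_i=\{y_1,\dots,y_i\}$. If $|S\cap P_i|<\sqrt{\beta i}$ for every $i$, then summation by parts and Cauchy--Schwarz give
\[ Y\le\sqrt\beta\sum_iv(y_i)\left(\sqrt i-\sqrt{i-1}\right)\le\sqrt\beta\,\|v\|\Big(\sum_{i\le n^2}\frac1i\Big)^{1/2}\le\sqrt{3\beta\lambda}\,\|v\|<\tfrac12\|v\|^2. \]
Thus with probability at least $1/(2n^3)$ some $i$ has $|S\cap P_i|^2\ge\beta|P_i|$, and one of the $n^2$ sets $P_i$ satisfies~\eqref{eq:piece}.
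\end{proof}

If there are few pieces, we can afford to name all the sets $A_j$. If there are many, some of them are dense in their sets $A_j$, and we use these to locate the rest of $T$. The use of a small sample to approximate an independent set goes back to the container arguments of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}.

\begin{lemma}\label{lem:container}
If~\eqref{eq:hyp} holds, then there is a set $U=U(T)$, taking at most $\exp(O(\frac nd\lambda\log\lambda))$ values, such that $|U|\le n^2\lambda^8/d$ and $\E|T\setminus U|\le2n/\lambda$.
\end{lemma}

\begin{proof}
Fix a value of $T$ and its partition from Lemma~\ref{lem:pieces}, and let $q=\lceil n/d\rceil\le2n/d$.

If $p\le2q$, take $U=A_1\cup\dots\cup A_p$. Then $T\setminus U\subseteq S_0$ and $|U|\le\sum_j|S_j|^2/\beta\le n^2\lambda^7/d$.

Now suppose $p>2q$. At most $q$ pieces have more than $d$ points, so we can choose $q$ of the pieces $S_1,\dots,S_p$ with at most $d$ points each. Let $A$ be the union of the corresponding sets $A_j$. Property (b) implies $|S_j|\ge\beta$, and so
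\[ |A\cap T|\ge q\beta\ge n\lambda^{-7}\qquad\text{and}\qquad|A|\le qd^2/\beta\le2n\lambda^7. \]
Let $W$ consist of $r=\lceil16(n/d)\log\lambda\rceil$ independent uniform points of $T$, and let $B$ be the set of points of $A$ with no neighbour in $W$. Then $B\cap T=A\cap T$, while a point of $A\setminus T$ lies in $B$ with probability $(1-d/n)^r\le\lambda^{-16}$. Fix a choice of $W$ for which $|B\setminus T|\le2n\lambda^{-9}$.

Let $\nu n$ be the number of lines meeting $B$. No line contains two points of $T$, so $\nu\ge d|B\cap T|/n\ge d\lambda^{-7}$. Define
\[ U=B\cup\{y:\phi_B(y)\le\nu/2\}. \]
By Lemma~\ref{lem:cheb}, $|U|\le2n+4n^2\lambda^7/d\le n^2\lambda^8/d$. A line through a point of $T\setminus B$ can only meet $B$ in $B\setminus T$. Since every line contains just one point of $T$, it follows that $\sum_{y\in T\setminus B}\phi_B(y)\le d|B\setminus T|$. Hence
\[ |T\setminus U|\le\frac{2d|B\setminus T|}{\nu}\le\frac{4n}{\lambda^2}\le\frac n\lambda. \]

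In both cases $|T\setminus U|\le|S_0|+n/\lambda$. Moreover, $U$ is determined by the case we are in, at most $2q$ members of $\mathcal A$, and at most $r$ points. This gives the stated number of values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $U$ from Lemma~\ref{lem:container}. By Lemma~\ref{lem:entropy},
\[ H(T)\le H(U)+H(T\mid U)\le O\left(\frac nd\lambda\log\lambda\right)+\frac n{d-1}\left(J\left(\frac{n\lambda^8}d+1\right)+\frac2\lambda J(n^2)\right). \]
By~\eqref{eq:J}, the last bracket is at most $\frac12(\log\frac nd+9\log\lambda)^2+O(\lambda)=\frac12\log^2\frac nd+O(\lambda\log\lambda)$.
\end{proof}

\subsection{Bounding the number of $k$-MOLS}

To prove Theorem~\ref{thm:total}, we reveal the lines of all the squares together, in a random order. A set that is far from being a transversal of the whole net is then quickly ruled out. This is the principle behind the results of~\cite{Kahn,BST} on random lines in projective planes. To use it in an arbitrary net, we must count the sets that are close to being transversals.

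The \emph{defect} of a set $S$ of $n$ points is the number of lines $\ell$ with $|\ell\cap S|\ne1$.

\begin{lemma}\label{lem:approx}
Let $2\le d\le n$ and $b\ge0$. In a $d$-net of order $n$, the number of $n$-sets of defect at most $b$ is at most $\exp\left((24b\lambda+19n\lambda^2)/d\right)$.
\end{lemma}

Again we derive the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Take a uniformly random $k$-MOLS, and label each line of its net by its class and its symbol. Let $T$ be the line with a given label in one of the $k$ squares. It is a transversal of the $(k+1)$-net $\mathcal N$ formed by the other classes. Let $R$ contain each label of $\mathcal N$ independently with probability $s$, let $\mathcal N_R$ be the list of lines with these labels, and put $h(s)=H(T\mid R,\mathcal N_R)$. By symmetry, $h(s)$ does not depend on the label of $T$.

Apply~\eqref{eq:chain} to all the lines. The rows and columns have zero entropy, and dropping the conditioning on lines of the same class can only increase entropy. Thus
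\begin{equation}\label{eq:int}
\log L^{(k)}(n)\le kn\int_0^1h(s)\dif s.
\end{equation}
We claim the following three bounds:
\begin{equation}\label{eq:three}
h(s)\le n\lambda,\qquad h(s)\le\frac{nJ(n)}{ks},\qquad h(s)\le\frac{20n\lambda^2}k\quad\text{if }s\ge\frac{24\lambda}k.
\end{equation}

The first holds because $T$ has one point $x_i$ in each row $i$.

For the second, reveal $x_1,\dots,x_n$ in a random order. A point $y\ne x_i$ of row $i$ lies on $k$ lines of $\mathcal N$ other than its row, and they meet $T\setminus\{x_i\}$ in distinct points. It is ruled out as a value of $x_i$ if one of these lines is in $\mathcal N_R$ and its point of $T$ has been revealed. Given the $k$-MOLS and the time $u$ of row $i$, the point $y$ survives with probability $(1-su)^k$. By Jensen's inequality, $h(s)\le n\int_0^1\log(1+ne^{-ksu})\dif u\le nJ(n)/(ks)$.

For the third, let $N$ be the number of $n$-sets that meet every line of $\mathcal N_R$ exactly once, so that $h(s)\le\E\log N$. A set of defect $b$ in $\mathcal N$ is counted with probability $(1-s)^b\le e^{-24b\lambda/k}$. By Lemma~\ref{lem:approx},
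\[ \E[N\mid\mathcal N]\le\sum_{b=0}^{n^2}e^{(24b\lambda+19n\lambda^2)/k}e^{-24b\lambda/k}=(n^2+1)e^{19n\lambda^2/k}\le e^{20n\lambda^2/k}. \]
Jensen's inequality completes the proof of~\eqref{eq:three}.

Finally, $J(n)\le(\frac12+o(1))\lambda^2$. Splitting the integral in~\eqref{eq:int} at $24\lambda/k$ and enlarging the ranges, we find
\begin{align*}
\frac{\log L^{(k)}(n)}{n^2\lambda^2}&\le(1+o(1))\left(\int_0^{24\lambda/k}\min\left\{\frac k\lambda,\frac1{2s}\right\}\dif s+\int_0^1\min\left\{20,\frac1{2s}\right\}\dif s\right)\\
&=(1+o(1))\left(\frac{1+\log48}2+\frac{1+\log40}2\right).
\end{align*}
The last bracket is less than $4.8$, and the $o(1)$ term does not depend on $k$.
\end{proof}

It remains to count the sets of small defect.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $S$ be an $n$-set of defect at most $b$. We find two small sets $F$ and $W$ from which a greedy procedure recovers $S$.

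Start with $F=\emptyset$. While some point lies on more than $d/2$ lines that miss $S\cup F$, add it to $F$. At most $b$ lines miss $S$, so $|F|\le2b/d$. The set $F$ is disjoint from $S$, and at most $|F|d/2\le b$ lines meet both $F$ and $S$. When the process stops, $\phi_{S\cup F}(y)\ge d/2$ for every point $y$.

For $x\in S$, let $m(x)$ be the number of lines through $x$ that contain another point of $S\cup F$. The number of incidences between $S$ and the lines is $dn$, which is also the number of lines. Hence the lines with $|\ell\cap S|\ne1$ carry at most $b$ of these incidences. The lines with $|\ell\cap S|=1$ that meet $F$ carry at most $b$ more. So $\sum_{x\in S}m(x)\le2b$.

For integers $j\ge0$ put $u_j=(4j+8\lambda)/d$. Place each $x\in S$ in $W$ independently with probability $\min\{1,u_{m(x)}\}$, so that $\E|W|\le8(b+n\lambda)/d$. Define
\[ Q_j=F\cup W\cup\{x\in S:m(x)<j\}. \]
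Fix a point $y\notin S\cup F$ and an index $j$ with $u_j<1$. On each line through $y$ that meets $S\cup F$, choose one point of $S\cup F$. This gives at least $d/2$ distinct points, which lie in $Q_j$ independently, each with probability at least $u_j$. Thus
\[ \Pr[\phi_{Q_j}(y)\le j]\le e^j\,\E e^{-\phi_{Q_j}(y)}\le\exp\left(j-(1-e^{-1})u_jd/2\right)\le e^{-j/4}n^{-5/2}. \]
The sum of these probabilities over $y$ and $j$ is at most $5n^{-1/2}$. Also, $|W|>9(b+n\lambda)/d$ has probability at most $8/9$. We may therefore fix an outcome $W$ with $|W|\le9(b+n\lambda)/d$ and
\begin{equation}\label{eq:separate}
\phi_{Q_j}(y)>j\qquad\text{whenever }y\notin S\cup F\text{ and }u_j<1.
\end{equation}

The greedy procedure starts with $Q=F\cup W$. While $|Q\setminus F|<n$, it adds to $Q$ a point $y\notin Q$ minimizing $\phi_Q(y)$, breaking ties by a fixed order. We claim that it only adds points of $S$. Indeed, suppose $F\cup W\subseteq Q\subsetneq S\cup F$, and choose $x\in S\setminus Q$ with $j=m(x)$ least. Then $Q_j\subseteq Q$, and $u_j<1$ because $x\notin W$. Now $\phi_Q(x)\le j$, whereas $\phi_Q(y)>j$ for all $y\notin S\cup F$ by~\eqref{eq:separate}. So the next point is in $S$.

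The procedure thus ends with $Q\setminus F=S$, and $(F,W)$ determines $S$. We have $|F|+|W|\le w$, where $w=(11b+9n\lambda)/d$. There are at most $(2n^2+1)^w\le e^{2.1\lambda w}$ such pairs, which proves the lemma.
\end{proof}

\section{Constructions}\label{sec:constr}

We now turn to Theorem~\ref{thm:lower}. The idea is to group $\tau D$ classes into $\tau$ \emph{types}, so that for a special kind of extension all $D$ classes of one type impose the same condition. Such an extension involves $n^2/D$ choices from $D$ options each, and each type costs only a constant factor per choice. We can then afford to take $\tau$ of order $\log D$.

\begin{proposition}\label{prop:constr}
Let $t\ge1$ be an integer, let $\tau=2^t$, and let $D>\tau$ be a power of two. There is a $\tau D$-net of order $n_0=D^{8t+4}$ with at least $\left(D/e^{2\tau+1}\right)^{n_0^2/D}$ extensions.
\end{proposition}

We pass to larger orders with the product of MacNeish~\cite{Mac}, as was done for a single square in~\cite{BDS}.

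\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\tau=2^t$ with $\frac1{20}\log k<\tau\le\frac1{10}\log k$, and let $D$ be the least power of two with $\tau D\ge k+2$. For large $k$ we have $\tau<D\le41k/\log k$ and $\log D-2\tau-1\ge\frac34\log k$. Keep $k+2$ of the maps $f_i$ defining the net in Proposition~\ref{prop:constr}. The resulting net has at least $\exp(n_0^2\log^2k/(60k))$ extensions.

Since $8t+4\le12\log\log k-2$, the number $n'=n/n_0$ is a power of two with $n'\ge k^2$. So there is a $(k+3)$-net of order $n'$, with maps $f'_0,\dots,f'_{k+2}$. The maps $(P,Q)\mapsto(f'_i(P),f_i(Q))$ for $1\le i\le k+2$ form a net of order $n$. For each of the $n'^2$ points $P$, choose any extension $\chi_P$ of the net of order $n_0$. Then $(P,Q)\mapsto(f'_0(P),\chi_P(Q))$ is an extension of the product, and different choices give different extensions.
\end{proof}

For the rest of the section, let $\F$ be the field of order $D^2$ and $\K$ its subfield of order $D$. Write $\bar p$ for the image of $p\in\F$ in the $\K$-vector space $\F/\K$. Fix $\tau$ elements of $\F/\K$, called the types, and let $I$ be the set of $i\in\F$ for which $\bar i$ is a type. Then $|I|=\tau D<|\F|$.

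We first build a small structure with many colourings. Let $G=(\F/\K)\times\K\times\F$. Given a permutation $\rho_{j,z,w}$ of $\F$ for each type $j$ and each $(z,w)\in(\F/\K)\times\K$, define maps on $G$ by
\[ \gamma_j(z,w,x)=(z+jw,\ \rho_{j,z,w}(x)). \]
Call a colouring $\chi:G\to[D]$ \emph{proper} if it is injective on every fibre of every $\gamma_j$.

\begin{lemma}\label{lem:colour}
For some choice of the permutations there are at least $(D/e^{2\tau+1})^{D^4}$ proper colourings.
\end{lemma}

\begin{proof}
Call $\chi$ \emph{balanced} if it uses each colour $D$ times on every set $\{(z,w)\}\times\F$. There are at least $(D!)^{D^3}\ge(D/e)^{D^4}$ balanced colourings. Fix one, and choose the permutations independently and uniformly.

For each type $j$ and each $a\in\F/\K$, consider the $D\times D^2$ array whose entry in position $(w,\xi)\in\K\times\F$ is
\[ \chi\left(a-jw,\ w,\ \rho_{j,a-jw,w}^{-1}(\xi)\right). \]
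The colouring is proper exactly when no column of any of these $\tau D$ arrays repeats a colour. All the rows of all the arrays are independent, and each is uniform among the words using every colour $D$ times.

Any $D$ Latin squares of order $D$, placed side by side, form a suitable array, and each such array has probability at least $D^{-D^3}$. There are at least $(D!)^{2D}/D^{D^2}\ge(D/e^2)^{D^2}$ Latin squares of order $D$ \cite[Chapter 17]{vLW}. So each array is suitable with probability at least $e^{-2D^3}$, and $\chi$ is proper with probability at least $e^{-2\tau D^4}$. The lemma follows by linearity of expectation.
\end{proof}

The next lemma lets us build these arbitrary permutations into a net without destroying orthogonality. Its use of restrictions of a common polynomial is borrowed from key distribution schemes in cryptography~\cite{Blom}. Put $r=4t+1$.

\begin{lemma}\label{lem:linear}
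There are linear maps $g:\F^{2r-1}\to\F^r$ and $g_i:\F\times\F^{2r-1}\to\F^r$, for $i\in I$, with the following properties.
\begin{itemize}
\item[(a)] For each $i$, the map $(\xi,c)\mapsto(g_i(\xi,c),g(c))$ is injective.
\item[(b)] For any permutations $\rho_j$ of $\F$, one for each type, the maps $(x,c)\mapsto g_i(\rho_{\bar i}(x),c)$ are pairwise orthogonal.
\end{itemize}
\end{lemma}

\begin{proof}
Label the types by the binary strings of length $t$. For $s\in[t]$, choose elements $\pi_s(i)\in\F$ so that $\pi_s(i)=\pi_s(i')$ if and only if the types of $i$ and $i'$ agree in their first $s-1$ bits. Regard the first $8t$ coordinates of $c$ as the coefficients of $t$ polynomials $\kappa_s(X,Y,Z)$, each of degree at most one in each variable. For each $s$, we prescribe two coordinates of $g_i(\xi,c)$ to be the two coefficients of
\[ \begin{cases}\kappa_s(\pi_s(i),i,Z)+\xi&\text{if bit $s$ of the type of $i$ is }0,\\ \kappa_s(\pi_s(i),Y,i)&\text{if it is }1.\end{cases} \]
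The other $r-2t$ coordinates of each $g_i$, and all coordinates of $g$, are \emph{free} linear forms, still to be chosen.

As forms in the coefficients of $\kappa_s$ (that is, at $\xi=0$), the two prescribed coordinates span
\[ (1,\pi_s(i))\otimes(1,i)\otimes\F^2\qquad\text{or}\qquad(1,\pi_s(i))\otimes\F^2\otimes(1,i), \]
respectively. For $i\ne i'$, the two spaces meet in a one-dimensional subspace if $s$ is the first bit in which the types differ, and trivially otherwise. So at $\xi=0$ the $4t$ prescribed forms of $g_i$ and $g_{i'}$ have rank $4t$ if $\bar i=\bar{i'}$, and rank $4t-1$ if not.

We require (a), together with the following for all $i\ne i'$:
\begin{itemize}
\item[(b1)] if $\bar i=\bar{i'}$, then $(\xi,c)\mapsto(g_i(\xi,c),g_{i'}(\xi,c))$ is injective;
\item[(b2)] if $\bar i\ne\bar{i'}$, then $c\mapsto(g_i(0,c),g_{i'}(0,c))$ is injective.
\end{itemize}
Any single requirement can be met. In (b1) and (b2), the $2r-4t$ free forms can raise the rank to $2r$ and $2r-1$ respectively. In (a), take $\xi$ as one free form of $g_i$. The remaining $2r-2t-1$ free forms of $g_i$ and $g$ can then complete the prescribed ones to a basis of the forms in $c$.

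Each requirement is therefore implied by the nonvanishing of a suitable minor, which is a nonzero polynomial in the coefficients of the free forms, of degree at most one in each. Each coefficient occurs in at most $|I|$ requirements. The product of the minors is thus a nonzero polynomial of degree less than $|\F|$ in each variable, so it does not vanish everywhere over $\F$. Hence all the requirements can be met at once.

For $i,i'$ of the same type, (b) follows from (b1). Otherwise let $s$ be the first bit in which the types differ, with $i$ having bit $0$, and let $\pi=\pi_s(i)=\pi_s(i')$. The values of the two maps in (b) determine $\kappa_s(\pi,i,i')+\rho_{\bar i}(x)$ and $\kappa_s(\pi,i,i')$, and hence $x$. By linearity they then determine $g_i(0,c)$ and $g_{i'}(0,c)$, and by (b2) they determine $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constr}]
Take the permutations of Lemma~\ref{lem:colour} and the maps of Lemma~\ref{lem:linear}. The points are the tuples $(p,y,x,c)\in\F^3\times\F^{2r-1}$, so the order is $|\F|^{r+1}=n_0$. Fix an additive complement $\K'$ of $\K$ in $\F$, and write $y=w+y'$ with $w\in\K$ and $y'\in\K'$. For $i\in I$, put
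\[ f_i(p,y,x,c)=\left(p+iy,\ g_i(\rho_{\bar i,\bar p,w}(x),c)\right). \]
For $i\ne i'$, the first components of $f_i$ and $f_{i'}$ determine $p$ and $y$, and hence the permutations in use. The second components then determine $x$ and $c$ by Lemma~\ref{lem:linear}(b). So the maps $f_i$ form a $\tau D$-net.

For each pair $(y',c)$ choose any proper colouring $\chi_{y',c}$ of $G$, and define
\[ f(p,y,x,c)=\left(y',\ g(c),\ \chi_{y',c}(\bar p,w,x)\right). \]
This takes values in a set of size $D\cdot|\F|^r\cdot D=n_0$. Suppose that two points agree under both $f$ and $f_i$. They have the same $y'$, and by Lemma~\ref{lem:linear}(a) the same $c$ and the same $\rho_{\bar i,\bar p,w}(x)$. They also have the same $p+iw$. Their triples $(\bar p,w,x)$ therefore lie in one fibre of $\gamma_{\bar i}$ and receive the same colour under $\chi_{y',c}$, so these triples are equal. The points thus share $x$ and $y$, and hence also $p$. This shows that $f$ is an extension.

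Different choices of colourings give different maps $f$, and there are $D|\F|^{2r-1}=D^{4r-1}$ pairs $(y',c)$. Since $D^4\cdot D^{4r-1}=n_0^2/D$, Lemma~\ref{lem:colour} gives the required number of extensions.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:concl}

We have lowered the upper bounds on both $M^{(k)}(n)$ and $L^{(k)}(n)$, but our results do not determine the exact order of either logarithm for large $k$. We close with the remaining gaps.

\paragraph{Extensions} For $\log n\ll k\le n^{o(1)}$, Theorem~\ref{thm:ext} has the same leading term as~\eqref{eq:bds1}, with a factor $\log^2n$ where our construction gives $\log^2k$. For linear $k$, the factor $\log\log n$ in Corollary~\ref{cor:ext} arises only from the sample $W$ in Lemma~\ref{lem:container}.

\begin{problem}
Is $\log M^{(k)}(n)=O(\frac{n^2}k\log^2k)$ once $k$ exceeds a suitable power of $\log n$? Is $\log M^{(k)}(n)=O(n\log n)$ when $k=\Omega(n)$?
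\end{problem}

\paragraph{The number of $k$-MOLS} Switching subsquares, in the spirit of~\cite{DG,Pot}, gives a lower bound to compare with Theorem~\ref{thm:total}. Let $n$ and $q$ be powers of two with $k<q\le2k\le\sqrt n$, and take the product of $k$-MOLS of orders $n/q$ and $q$. In each square, the symbols within each of the $(n/q)^2$ blocks can be permuted independently. Hence
\[ \log L^{(k)}(n)\ge k(n/q)^2\log q!=\Omega(n^2\log k). \]
For such $n$ and $n^{\varepsilon}\le k\le\sqrt n/2$, with $\varepsilon>0$ fixed, the order of $\log L^{(k)}(n)$ therefore lies between $n^2\log n$ and $n^2\log^2n$. It would be interesting to know where.

\paragraph{Projective planes} Boyadzhiyska, Das and Szab\'o~\cite{BDS} conjectured that $\log L^{(n-1)}(n)=O(n^2\log n)$. At this value of $k$, Theorem~\ref{thm:total} improves only the constant in their bound, and the conjecture remains open.

\end{document}
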